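\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\newcommand{\N}{{\mathbf N}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\Ds}{{\mathcal D\{s\}}}
\newcommand{\DR}{{\mathcal{DR}}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\Red}{{\mathcal S}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fA}{{\mathfrak A}}
\begin{document}
\title[The divisor matrix and hyperbolic groups]{The Divisor Matrix, Dirichlet Series and Acylindrically Hyperbolic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Every countable acylindrically hyperbolic group is shown to act faithfully, by integer matrices, on the analytic Dirichlet series, with one of its elements acting as multiplication by the Riemann zeta function. For hyperbolic groups, the elements which can act in this way are determined. The representations come from a Dehn filling theorem for two-sided ideals of group algebras.
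\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the class of groups which can act on Dirichlet series with one element acting as the Riemann zeta function. A series $\sum_{n\geq1}a_nn^{-s}$ is \emph{analytic} if it converges for some complex $s$, and such series form an algebra $\Ds$. A matrix indexed by the positive integers, with finitely many nonzero entries in each column, acts on coefficient sequences from the right. The matrices preserving $\Ds$ form a ring $\DR$. Multiplication by $\zeta(s)$ is given by the \emph{divisor matrix} $D$, whose $(i,j)$ entry is $1$ if $i$ divides $j$ and $0$ otherwise.

Sin and Thompson \cite{ST} raised the problem of embedding a given group in $\DR^\times$ so that its image contains $D$. Thompson \cite{Th} had done this for the infinite dihedral group. In \cite{ST} it is done for $\SL(2,\Z)$ and $\GL(2,\Z)$, with $D$ representing $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. That construction deforms the natural two-dimensional module. It has no counterpart for a group whose finite-dimensional representations are rigid.

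We solve the problem for all countable acylindrically hyperbolic groups (Theorems~\ref{main} and~\ref{classification}). This class contains the non-elementary hyperbolic groups, including those with property (T), all but finitely many mapping class groups, and $\mathrm{Out}(F_n)$ for $n\geq2$; see \cite{O2}. For a hyperbolic group we decide exactly which elements can be represented by $D$. They are the elements of infinite order that generate a normal subgroup of the maximal virtually cyclic subgroup containing them. In a torsion-free hyperbolic group, every element other than the identity qualifies.

In the representation of \cite{ST} the operator $T-2+T^{-1}$ commutes with the group. We imitate this by forming the quotient of $\Z G$ in which $(g-2+g^{-1})^m$ becomes central, for a large $m$. The main difficulty is to show that this ring does not collapse. We prove a general result (Theorem~\ref{filling}): if $H$ is hyperbolically embedded in $G$, then imposing sufficiently deep relations on the group algebra of $H$ turns the group algebra of $G$ into a free module over the resulting quotient. The relations need not come from a normal subgroup. One consequence (Corollary~\ref{hecke}) is that the group algebra of a Dehn filling $G/\langle\!\langle g^n\rangle\!\rangle$ has a flat deformation in which $g^n-1$ is replaced by any monic polynomial of degree $n$ with invertible constant term. The proof supplies a normal form, and estimates for the normal form give the convergence of the Dirichlet series.

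Two further results mark the limits of such actions. For $n\geq3$, no unipotent element of $\SL(n,\Z)$ can be represented by $D$ (Theorem~\ref{higherrank}). We do not know whether some other element can, so the problem for arbitrary groups remains open. Also, the orbit of $\zeta(s)$ can be made to contain any finite set of primitive Dirichlet $L$-functions (Theorem~\ref{orbit}). The same theorem shows that the algebraic equations found in \cite{ST} for this orbit depend on the representation chosen there.

Dehn filling for normal subgroups is due to Osin \cite{O1}, Groves and Manning \cite{GM}, and Dahmani, Guirardel and Osin \cite{DGO}. Sun \cite{Su} proved the accompanying free product decomposition, of which Theorem~\ref{filling}(a) is a linear analogue. Atkarskaya, Kanel-Belov, Plotkin and Rips \cite{AKPR} have developed a small cancellation theory for quotients of group algebras of free groups. Avramidi and Delzant \cite{AD} use hyperbolic geometry to study one-sided ideals with few generators. Formal flatness of Hecke algebras of orbifolds was proved by Etingof \cite{Et}, and algebraic flatness in the Coxeter setting by Etingof and Rains \cite{ER}. We borrow angles in coned-off graphs from the theory of relatively hyperbolic groups \cite{Bo}, the use of exact equalities between projections from \cite{BBFS}, and the shortening of paths by rotations from \cite{DGO,DHS}. The rewriting argument is in the spirit of the diamond lemma \cite{Be}.

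\section{Basic definitions and notation}
Let $E$ be the complex vector space with basis $\{e_n\}_{n\in\N}$, where $\N=\{1,2,\ldots\}$. Let $\A$ be the ring of column-finite matrices, acting on the left of $E$. A Dirichlet series $\sum a_nn^{-s}$ is identified with the functional $e_n\mapsto a_n$, so that $\A$ acts on series from the right.

As in \cite{ST}, $\DR_0$ is the set of $(a_{i,j})\in\A$ for which there is a constant $C$ such that $|a_{i,j}|\leq(2j)^C$ for all $i,j$, and $a_{i,j}=0$ when $i>(2j)^C$. It is a subring of $\DR$, and it contains the operators of multiplication by elements of $\Ds$. Let $J$ be multiplication by $1+2^{-s}$. Thus $Je_n=e_n$ for odd $n$, and $Je_n=e_n+e_{n/2}$ for even $n$.

\begin{lemma}[{\cite[Lemma 4.5 and Theorem 4.8]{ST}}]\label{jordan}
There is a matrix $Z$ such that $Z$ and $Z^{-1}$ are integer matrices in $\DR_0$ and $ZDZ^{-1}=J$.
\end{lemma}

An operator $u$ on $E$ is \emph{locally unipotent} if each vector is killed by a power of $u-I$. Then $\log u$ is defined, and $u=\exp(n^{-1}\log u^n)$ for $n\in\N$. By Lemma~\ref{jordan}, $D$ is locally unipotent and $D-I$ is surjective.

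Let $H$ be a subgroup of $G$ and $X$ a subset of $G$ such that $X\cup H$ generates $G$. Consider the Cayley graph of $G$ for the alphabet $X\sqcup H$. Call a path \emph{admissible} if it has no edge labelled by the alphabet $H$ that joins two elements of $H$. Following \cite[Definition 2.1]{DGO}, $H$ is \emph{hyperbolically embedded} in $G$ if $X$ can be chosen so that this graph is hyperbolic and, for each $r$, only finitely many elements of $H$ are joined to $1$ by admissible paths of length at most $r$.

An element $g$ is \emph{generalized loxodromic} if it has infinite order and lies in a virtually cyclic hyperbolically embedded subgroup. It then lies in a unique maximal virtually cyclic subgroup $H(g)$, which is hyperbolically embedded. Every element of infinite order in a hyperbolic group is generalized loxodromic. A group is \emph{acylindrically hyperbolic} if and only if it has such an element and is not virtually cyclic. For these facts see \cite[Corollary 2.9]{DGO} and \cite[Theorems 1.2 and 1.4]{O2}.

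\section{Actions on Dirichlet series}
Our principal result is the following.

\begin{theorem}\label{main}
Let $H$ be a finitely generated hyperbolically embedded subgroup of a countable group $G$, and let $\ell$ be a word length on $H$. Let $g\in H$ generate an infinite normal subgroup of $H$, and assume that for some $\kappa\geq1$,
\begin{equation}\label{distortion}
|k|\leq\kappa\,\ell(g^k)^\kappa\qquad(k\in\Z).
\end{equation}
Then there is a representation $\rho:G\to\A^\times$ such that
\begin{enumerate}
\item[(a)] $\rho$ is faithful;
\item[(b)] $\rho(g)=D$;
\item[(c)] $\rho(G)$ consists of integer matrices;
\item[(d)] $\rho(G)\subseteq\DR_0$.
\end{enumerate}
\end{theorem}

Condition (\ref{distortion}) is automatic when $H$ is virtually nilpotent, and in particular when $H$ is virtually cyclic.

\begin{theorem}\label{classification}
Every countable acylindrically hyperbolic group is isomorphic to a subgroup of $\DR_0^\times$ which consists of integer matrices and contains $D$. Moreover, for a generalized loxodromic element $g$ of a countable group $G$, the following are equivalent.
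\begin{enumerate}
\item[(i)] Some faithful representation $G\to\A^\times$ sends $g$ to $D$.
\item[(ii)] Some representation satisfies (a)--(d) of Theorem~\ref{main}.
\item[(iii)] $\langle g\rangle$ is normal in $H(g)$.
\end{enumerate}
\end{theorem}

Both theorems are proved in Section~\ref{proofmain}, after the preparations of the next three sections.

\begin{remarks}
For $G=\SL(2,\Z)$ and $g=T$ we have $H(g)=\{\pm T^k\}$. Theorem~\ref{main} also applies to $T$ in $\SL(2,\mathcal O_K)$ for any imaginary quadratic field $K\neq\Q(\sqrt{-3})$, with $H$ the upper triangular subgroup, which is a cusp stabilizer.
\end{remarks}

\section{Angles in the coned-off graph}\label{angles}
Let $H$ be hyperbolically embedded in $G$ with respect to $X$. Let $\Gamma$ be the graph whose vertices are the elements of $G$ and the left cosets of $H$, with $x\in G$ joined to $xH$ and to $x\xi$ for $\xi\in X$. We call the cosets \emph{cones}. The neighbours of a cone are its elements. The group $G$ acts on $\Gamma$ from the left. We write $d$ for the distance in $\Gamma$ and $o$ for the vertex $1\in G$.

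The graph $\Gamma$ is quasi-isometric to the Cayley graph for $X\sqcup H$, so it is hyperbolic. Put $(p\cdot q)_c=\frac12(d(c,p)+d(c,q)-d(p,q))$. We fix $\delta\in\N$ such that any two points on geodesics from $c$ to $p$ and to $q$, at equal distance at most $(p\cdot q)_c$ from $c$, are within $\delta$ of each other. Set $\theta=8\delta+2$.

For elements $a,b$ of a cone $c$, the \emph{angle} $\angle_c(a,b)$ is the length, possibly infinite, of a shortest path from $a$ to $b$ avoiding the vertex $c$. Angles are $G$-invariant and satisfy the triangle inequality. A path avoiding the vertex $H$ yields an admissible path which is no longer. Hence, for each $r$, only finitely many $h\in H$ have $\angle_H(1,h)\leq r$.

For a vertex $p\neq c$, let $\pi_c(p)$ be the set of elements of $c$ lying on geodesics from $c$ to $p$. Put
\[
\angle_c(p,q)=\sup\{\angle_c(a,b)\mid a\in\pi_c(p),\ b\in\pi_c(q)\}.
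\]
If every geodesic from $c$ to $p$ passes through a vertex $q\neq c$, then these geodesics are exactly the concatenations of geodesics from $c$ to $q$ and from $q$ to $p$. In that case
\begin{equation}\label{exact}
\pi_c(p)=\pi_c(q).
\end{equation}

\begin{lemma}\label{large}
If some geodesic from $p$ to $q$ avoids the cone $c$, then $\angle_c(p,q)\leq\theta$. In particular $\angle_c(p,p)\leq\theta$, and $\pi_c(p)$ is finite.
\end{lemma}
\begin{proof}
Let $P$ be such a geodesic. Take geodesics from $c$ to $p$ and to $q$ through given elements $a\in\pi_c(p)$ and $b\in\pi_c(q)$. If $(p\cdot q)_c\geq\delta+1$, their vertices at distance $\delta+1$ from $c$ are joined by a path of length at most $\delta$. This path cannot contain $c$, so $\angle_c(a,b)\leq3\delta$.

Suppose that $(p\cdot q)_c<\delta+1$. If $d(c,p)\leq\delta+1$, set $p'=p$. Otherwise, the vertex at distance $\delta+1$ from $c$ on the side from $c$ to $p$ is within $\delta$ of a vertex $p'$ of $P$. In both cases $a$ is joined to $p'$ by a path of length at most $2\delta$ avoiding $c$. Define $q'$ similarly. The segment of $P$ from $p'$ to $q'$ has length at most $4\delta+2$, so $\angle_c(a,b)\leq8\delta+2$.
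\end{proof}

\begin{lemma}\label{order}
Let $b$, $c$, $y$ be cones with $b\neq c$, $y\neq c$ and $\angle_c(o,y)>\theta$. The following are equivalent, and they imply that $\pi_b(y)=\pi_b(c)$.
\begin{enumerate}
\item[(i)] $\angle_b(o,c)>\theta$.
\item[(ii)] $b\neq y$, $\angle_b(o,y)>\theta$ and $d(o,b)<d(o,c)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every geodesic from $o$ to $c$ extends to a geodesic from $o$ to $y$. So under either hypothesis, by Lemma~\ref{large}, every geodesic from $o$ to $c$ passes through $b$. Then $\pi_c(b)=\pi_c(o)$ by (\ref{exact}), whence $\angle_c(b,y)>\theta$. Therefore $b\neq y$ and every geodesic from $b$ to $y$ passes through $c$. Using (\ref{exact}) again we get $\pi_b(y)=\pi_b(c)$, from which the equivalence follows.
\end{proof}

\section{Dehn filling in group algebras}\label{dehn}
For a commutative ring $R$ and a subset $Y$ of $G$, we write $RY$ for the $R$-span of $Y$ in the group algebra $RG$.

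\begin{theorem}\label{filling}
Let $H$ be hyperbolically embedded in $G$ and let $N$ be a torsion-free normal subgroup of $H$. There is a finite set $F\subseteq N$ such that, for each set $B$ with $F\subseteq B\subseteq N$, there is a set $\Sigma\subseteq G$ containing $1$ with the following property. Let $R$ be a commutative ring and $\fa$ a two-sided ideal of $RN$, invariant under conjugation by $H$, such that $RN=\fa\oplus RB$. Let $\fA$ be the two-sided ideal of $RG$ generated by $\fa$. Then
\begin{enumerate}
\item[(a)] $\fA=\bigoplus_{x\in\Sigma}x\fa x^{-1}RG$;
\item[(b)] $RG/\fA$ is a free right module over $RH/\fa RH$ with basis $\Sigma$. In particular $\fA\cap RH=\fa RH$.
\end{enumerate}
\end{theorem}

We take
\[
F=\{h\in N\mid\angle_H(1,h)\leq6\theta\}
\]
and fix $B$. For each cone $c$ choose $x_c\in\pi_c(o)$, noting that $x_H=1$. Let $N_c$, $B_c$ and $\fa_c$ be the images of $N$, $B$ and $\fa$ under $h\mapsto x_chx_c^{-1}$.

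\subsection{Reduced cones}
The group $N_c$ fixes $c$ and acts freely on its elements. Being torsion-free, it also acts freely on the nonempty finite subsets of $c$. Consider the sets $Q=\pi_c(y)$, where $y$ is a cone other than $c$. Call $Q$ \emph{small} if $\angle_c(o,y)\leq3\theta$. In each $N_c$-orbit of these sets choose a representative, which is to be small if the orbit has a small member.

Every cone $y\neq c$ now has a unique expression
\begin{equation}\label{expression}
y=hy_0,\qquad h\in N_c,
\end{equation}
in which $\pi_c(y_0)$ is a chosen representative. We say that $y$ is \emph{reducible at $c$} if $h\notin B_c$. This condition depends on $y$ only through $\pi_c(y)$. A cone is \emph{reduced} if it is not reducible at any other cone. Let $\Red$ be the set of reduced cones.

\begin{lemma}\label{unique}
If $y$ is reducible at $c$, then $\angle_c(o,y)>3\theta$. Each $y\notin\Red$ is reducible at exactly one reduced cone.
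\end{lemma}
\begin{proof}
Suppose that $\pi_c(y)$ is small. Then so is $\pi_c(y_0)$. For $a\in\pi_c(y_0)$, both $\angle_c(x_c,ha)$ and $\angle_c(hx_c,ha)=\angle_c(x_c,a)$ are at most $3\theta$. Hence $x_c^{-1}hx_c\in F$ and $h\in B_c$. This proves the first assertion.

The cones at which $y$ is reducible therefore lie on every geodesic from $o$ to $y$. Let $c$ be one of them. By Lemma~\ref{order}, $c$ is reducible at $b$ if and only if $y$ is reducible at $b$ and $d(o,b)<d(o,c)$. So $c$ is reduced exactly when it is the nearest of these cones to $o$.
\end{proof}

In particular $H\in\Red$. For $y\notin\Red$, let $c(y)$ be the reduced cone given by the lemma. Write $y$ in the form (\ref{expression}) with $c=c(y)$. The cones $by_0$, for $b\in B_c$, will be called the \emph{successors} of $y$.

A cone in the interior of a path is a \emph{corner} if the angle between its two neighbours on the path exceeds $\theta$. Let $\nu(y)$ be the least number of corners on a geodesic from $o$ to $y$. Put $\mu(y)=d(c(y),y)$ for $y\notin\Red$, and $\mu(y)=0$ for $y\in\Red$. The \emph{complexity} of $y$ is the triple $(d(o,y),\nu(y),\mu(y))$. Triples are ordered lexicographically.

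\begin{lemma}\label{termination}
Every successor of $y$ has smaller complexity than $y$. Hence a chain of successors starting from $y$ has at most $(d(o,y)+1)^3$ terms.
\end{lemma}
\begin{proof}
Let $c=c(y)$ and let $y'=ky$ be a successor, with $k\in N_c$. Let $P$ be a geodesic from $o$ to $y$ with $\nu(y)$ corners. Since $\angle_c(o,y)>3\theta$, Lemma~\ref{large} shows that $c$ is a corner of $P$. Apply $k$ to the part of $P$ after $c$. This gives a path $P'$ from $o$ to $y'$ of the same length. If $P'$ is not a geodesic, then $d(o,y')<d(o,y)$.

Suppose that $P'$ is a geodesic. Its corners other than $c$ correspond to those of $P$, so $\nu(y')\leq\nu(y)$. If $\angle_c(o,y')\leq\theta$, then $c$ is not a corner of $P'$ and $\nu(y')<\nu(y)$.

Suppose finally that $\angle_c(o,y')>\theta$. By construction $y'$ is not reducible at $c$. Since $c$ is reduced, Lemma~\ref{order} shows that $y'$ is not reducible at any cone nearer to $o$. So either $y'$ is reduced, or $c(y')$ comes after $c$ on $P'$. In both cases $\mu(y')<d(c,y')=\mu(y)$.

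The last assertion holds because all entries of the triples in the chain lie between $0$ and $d(o,y)$.
\end{proof}

\subsection*{Proof of Theorem~\ref{filling}}
Let $\Sigma=\{x_c\mid c\in\Red\}$. For $y\notin\Red$, take $c=c(y)$ and $y=hy_0$ as above. Write $h\equiv\sum_{b\in B_c}r_bb\pmod{\fa_c}$ with $r_b\in R$, and set
\begin{equation}\label{epsilon}
\varepsilon_y=1-\sum_{b\in B_c}r_bbh^{-1}\in\fa_c.
\end{equation}
Recall that $Ry$ is the span of the coset $y$. If $\alpha\in Ry$, then $\alpha-\varepsilon_y\alpha$ is supported on successors of $y$. We claim that
\begin{equation}\label{triangular}
RG=\bigoplus_{y\notin\Red}\varepsilon_yRy\ \oplus\ \bigoplus_{c\in\Red}Rc.
\end{equation}
Induction on complexity shows that these submodules span $RG$. Consider a finite sum $\sum_{y\notin\Red}\varepsilon_y\alpha_y$ with $\alpha_y\in Ry$ not all zero. If $y$ has the greatest complexity among the cones with $\alpha_y\neq0$, then the component of the sum in $Ry$ is $\alpha_y$. So the decomposition is direct.

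Now let $c\in\Red$. The module $RG$ is the sum of $Rc$ and the modules $RN_c\cdot Ry_0$, with $y_0$ as in (\ref{expression}). For $h\in N_c\setminus B_c$ we have $c(hy_0)=c$, by Lemma~\ref{unique}. For each fixed $y_0$, the elements $\varepsilon_{hy_0}h$ with $h\in N_c\setminus B_c$ span $\fa_c$ over $R$. Consequently
\[
\fa_cRG=x_c\fa RH+\sum_{c(y)=c}\varepsilon_yRy.
\]
Compare this with (\ref{triangular}). The sum $\mathfrak K=\sum_{c\in\Red}\fa_cRG$ is direct, and
\[
RG/\mathfrak K=\bigoplus_{c\in\Red}x_c(RH/\fa RH).
\]

It remains to see that the right ideal $\mathfrak K$ equals $\fA$. For this it suffices to show that $x\fa\subseteq\mathfrak K$ for all $x\in G$. We use induction on the complexity of $y=xH$. If $y\in\Red$, then $x\fa=\fa_yx\subseteq\mathfrak K$, because $\fa$ is $H$-invariant. Otherwise $x=\varepsilon_yx+\sum r_bbh^{-1}x$. Here $\varepsilon_yx\fa\subseteq\mathfrak K$, and the inductive hypothesis applies to each $bh^{-1}x$.\qed

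\begin{corollary}\label{hecke}
Let $H$ be hyperbolically embedded in $G$.
\begin{enumerate}
\item[(a)] Suppose that $H$ is torsion-free. There is a finite set $F\subseteq H$ such that, for any field $K$ and any ideal $\fa$ of $KH$ with $\fa\cap KF=0$, the algebra $KG/\fA$ contains $KH/\fa$ and is a free right module over it.
\item[(b)] Let $g$ be a central element of $H$ of infinite order. For all large $n$, there is a transversal to the normal closure of $g^n$ in $G$ which is an $R$-basis of $RG/(p(g))$ for every commutative ring $R$ and every monic $p\in R[u]$ of degree $n$ with $p(0)\in R^\times$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (a), take $N=H$ and extend $F$ to a subset $B$ of $H$ giving a basis of $KH/\fa$. For (b), take $N=\langle g\rangle$ and let $B\supseteq F$ consist of $n$ consecutive powers of $g$. If $\mathcal T$ is a transversal to $N$ in $H$, then $\Sigma\mathcal TB$ is a basis for every $R$ and $p$. The case $p=u^n-1$ shows that it is a transversal.
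\end{proof}

\section{Construction of representations}\label{construction}
We now assume the hypotheses of Theorem~\ref{main} and take $N=\langle g\rangle$. Let
\[
C_0=\max\{\ell(h)\mid h\in H,\ \angle_H(1,h)\leq3\theta\}.
\]
For a finite subset $Q$ of a cone $c$, put $\lambda(Q)=\max_{a\in Q}\ell(x_c^{-1}a)$. In the orbits without small members, we choose the representatives of Section~\ref{dehn} so as to minimize $\lambda$. Then the representative $Q_0$ of the orbit of any $Q$ satisfies
\begin{equation}\label{representative}
\lambda(Q_0)\leq\lambda(Q)+C_0.
\end{equation}
These choices are made once, independently of $B$.

Let $m\in\N$ be so large that $B=\{g^j\mid-m<j\leq m\}$ contains $F$. Let $R=\Z[t]$, and let $\fa$ be generated by $f-t$, where
\[
f=(g-2+g^{-1})^m.
\]
The element $f$ is central in $\Z H$. Also $g^m(f-t)$ is a monic polynomial in $g$ of degree $2m$ with constant term $1$. So Theorem~\ref{filling} applies, and $RH/\fa RH=\Z H$.

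Put $A_m=RG/\fA$. The union of the reduced cones is a $\Z$-basis of $A_m$. Let $\mathcal T$ consist of a shortest element from each coset of $N$ in $H$, and let $\Omega_m=\Sigma\mathcal T$. Then
\begin{equation}\label{basis}
A_m=\bigoplus_{\omega\in\Omega_m}\omega\,\Z[g,g^{-1}].
\end{equation}
The central element $t$ acts on each summand as $f$. In particular $A_m$ is free over $\Z[t]$.

\subsection{Estimates for the normal form}
For a polynomial or an element of $\Z[t]G$, we write $\|\cdot\|$ for the sum of the absolute values of its integer coefficients.

\begin{lemma}\label{division}
For $k\in\Z$ we have $g^k\equiv\sum_{-m<j\leq m}r_j(t)g^j\pmod\fa$, with $\sum_j\|r_j\|\leq4^{|k|+2m}$.
\end{lemma}
\begin{proof}
Let $p(u)=(1-u)^{2m}-tu^m$. The series
\[
\frac1{p(u)}=\sum_{i\geq0}\frac{t^iu^{mi}}{(1-u)^{2m(i+1)}}=\sum_{i\geq0}c_i(t)u^i
\]
has nonnegative coefficients. Setting $t=1$ and $u=1/4$ gives $\sum\|c_i\|4^{-i}\leq4^m$. Since $p$ is palindromic, the quotient of $u^n$ by $p$ is $\sum_{i\leq n-2m}c_iu^{n-2m-i}$, which has norm at most $4^{n-m}$. So the remainder has norm at most $4^{n+1}$. For $k>0$, take $u=g$ and $n=k+m-1$, and multiply by $g^{1-m}$. For $k\leq0$, take $u=g^{-1}$ and $n=m-k$, and multiply by $g^m$.
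\end{proof}

A \emph{route} to $x\in G$ is a path from $o$ to $x$ whose penultimate vertex is $xH$. It is \emph{short} if it is a geodesic as far as that vertex. The \emph{weight} $w(P)$ of a route $P$ is the sum of the numbers $\ell(a^{-1}b)$ over its passages $a,c,b$ through cones $c$. Put $d(x)=d(o,xH)$, and let $w(x)$ be the supremum of the weights of short routes to $x$.

\begin{lemma}\label{route}
If $P$ is a route to $x$ of length $n$, then $w(x)\leq w(P)+C_0n^2$.
\end{lemma}
\begin{proof}
Let $a,c,b$ be a passage of a short route to $x$. Then $a\in\pi_c(o)$ and $b\in\pi_c(q)$, where $q=xH$ if $c\neq xH$, and $q=x$ otherwise. Follow $P$ from $o$ to its last visit to $q$. At each vertex $p\neq c$ choose an element of $\pi_c(p)$, beginning with $a$ and ending with $b$. Along an edge avoiding $c$, the chosen element is multiplied on the right by an element of length at most $C_0$, by Lemma~\ref{large}. At the two neighbours in a passage of $P$ through $c$, the chosen elements are the neighbours themselves. Thus $\ell(a^{-1}b)$ is at most $C_0n$ plus the contribution of $c$ to $w(P)$. The short route has at most $n$ cones, all distinct, and we sum over them.
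\end{proof}

For $\omega\in\Omega_m$ define
\[
\sigma(\omega)=w(\omega)+m\,d(\omega)^5,\qquad W(\omega)=\sigma(\omega)^{\kappa+1}.
\]
Note that $W(\omega)\geq m$. From now on $C$ denotes various constants. They may depend on an element $\gamma\in G$ and on the data fixed above, but not on $m$, $\omega$ or $k$.

\begin{lemma}\label{normalform}
For $\gamma\in G$, $\omega\in\Omega_m$ and $-m<j\leq m$, there is a finite expansion
\[
\omega g^j\gamma=\sum_i q_i(t)\,\omega_ig^{l_i}
\]
in $A_m$, with $q_i\in\Z[t]$ and $\omega_i\in\Omega_m$, such that
\[
\sum_i\|q_i\|\leq e^{CW(\omega)},\qquad |l_i|\leq CW(\omega),\qquad W(\omega_i)\leq CW(\omega).
\]
\end{lemma}
\begin{proof}
We first examine one rewriting step. Let $x\in G$ with $y=xH\notin\Red$. Let $c=c(y)$ and $y=hy_0$, with $h=x_cg^kx_c^{-1}$. With the coefficients of Lemma~\ref{division}, we have in $A_m$
\begin{equation}\label{step}
x=\sum_{-m<i\leq m}r_i(t)x_i,\qquad x_i=x_cg^{i-k}x_c^{-1}x.
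\end{equation}
The cones $x_iH$ are the successors of $y$, so $d(x_i)\leq d(x)$.

Put $Q=\pi_c(y)$ and choose $a\in Q$ with $\ell(x_c^{-1}a)=\lambda(Q)$. Some short route to $x$ has the passage $x_c,c,a$, so $\lambda(Q)\leq w(x)$. The element $a_0=h^{-1}a$ lies in the representative $Q_0$, and $x_c^{-1}a=g^kx_c^{-1}a_0$. By (\ref{representative}),
\begin{equation}\label{exponent}
\ell(g^k)\leq2w(x)+C_0.
\end{equation}
Apply $x_cg^{i-k}x_c^{-1}$ to the part of this route after $c$. We obtain a route to $x_i$ whose contribution at $c$ is $\ell(g^ix_c^{-1}a_0)\leq m\ell(g)+\lambda(Q)+C_0$. Its other contributions are unchanged. So Lemma~\ref{route} gives
\begin{equation}\label{increment}
w(x_i)\leq w(x)+C(m+d(x)^2).
\end{equation}

Now start from $x=\omega g^j\gamma$, and write $\sigma=\sigma(\omega)$. Follow a short route to $\omega g^j$ by a translate of a fixed route to $\gamma$. The result has length at most $d(\omega)+C$ and weight at most $w(\omega)+Cm$. Hence $d(x)\leq Cd(\omega)$ and $w(x)\leq C\sigma$.

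Apply (\ref{step}) repeatedly. By Lemma~\ref{termination}, after at most $Cd(\omega)^3$ rounds every term lies in a reduced cone. By (\ref{increment}), every group element $x'$ met on the way has $w(x')\leq C\sigma$. By (\ref{exponent}) and (\ref{distortion}), every exponent $k$ used has $|k|\leq C\sigma^\kappa$. Each round therefore multiplies the norm by at most $e^{C\sigma^\kappa}$, and the final norm is at most $e^{CW(\omega)}$.

Finally, write a group element of the last round as $x'=x_c\eta g^l$, with $c\in\Red$ and $\eta\in\mathcal T$. Then $\ell(\eta)\leq\ell(\eta g^l)\leq w(x')$, so $\ell(g^l)\leq2w(x')$ and $|l|\leq C\sigma^\kappa$. The element $\omega'=x_c\eta$ of $\Omega_m$ has $w(\omega')\leq w(x')+\ell(g^l)\leq C\sigma$ and $d(\omega')\leq Cd(\omega)$. Hence $\sigma(\omega')\leq C\sigma$.
\end{proof}

\subsection{The modules $V_m$}
Let
\[
V_m=A_m[t^{-1}]/A_m,
\]
and let $\gamma\in G$ act on $V_m$ as right multiplication by $\gamma^{-1}$. Put $z=g^{-1}-1$, so that $f=z^{2m}g^m$. An element of $\Z[g,g^{-1},f^{-1}]$ is determined modulo $\Z[g,g^{-1}]$ by its principal part at $z=0$. By (\ref{basis}), the elements $v_{\omega,k}=\omega z^{-k}$, for $\omega\in\Omega_m$ and $k\in\N$, form a $\Z$-basis of $V_m$. With $v_{\omega,0}=0$ we have
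\begin{equation}\label{blocks}
g\cdot v_{\omega,k}=v_{\omega,k}+v_{\omega,k-1}.
\end{equation}

\begin{lemma}\label{entries}
For $\gamma\in G$ and $\omega\in\Omega_m$ there is a set $\Omega(\gamma,\omega)\subseteq\Omega_m$ with the following properties.
\begin{enumerate}
\item[(a)] It has at most $e^{CW(\omega)}$ elements, and each of them satisfies $W(\omega')\leq CW(\omega)$.
\item[(b)] For every $k$, the vector $\gamma\cdot v_{\omega,k}$ is a combination of the $v_{\omega',k'}$ with $\omega'\in\Omega(\gamma,\omega)$ and $k'\leq k+2m$. The coefficients have absolute value at most $e^{C(k+W(\omega))}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Omega(\gamma,\omega)$ consist of the $\omega_i$ with $q_i\neq0$ in the expansions of the $2m$ elements $\omega g^j\gamma^{-1}$ given by Lemma~\ref{normalform}. Then (a) holds.

Let $a=\lceil k/2m\rceil$, so that $ma\leq k+m$. We have $z^{-k}=f^{-a}u$, where $u=z^{2ma-k}g^{ma}$. As a Laurent polynomial in $g$, $u$ has norm at most $4^m$ and exponents of absolute value at most $ma$. By Lemma~\ref{division}, $u=\sum_jr_j(f)g^j$ with $\sum\|r_j\|\leq4^{ma+3m}$. Since $t$ is central,
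\[
\gamma\cdot v_{\omega,k}=t^{-a}\sum_jr_j(t)\,\omega g^j\gamma^{-1}=\sum_{\omega'\in\Omega(\gamma,\omega)}\omega'\varphi_{\omega'}.
\]
Here $\varphi_{\omega'}$ is a sum of terms $f^{-a}r_j(f)q_i(f)g^{l_i}$, which we regard as a rational function of $z$. Its only possible pole in $|z|<1$ is at $0$, of order at most $2ma\leq k+2m$.

On the circle $|z|=1/2$ we have $|g^{\pm1}|\leq2$ and $6^{-m}\leq|f|\leq1$. So $|\varphi_{\omega'}|\leq e^{C(k+W(\omega))}$ there. By Cauchy's inequality, the coefficients of the principal part obey the same bound.
\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{classification}}\label{proofmain}
Let $\Omega$ be the disjoint union of the $\Omega_m$, over all $m$ allowed in Section~\ref{construction}. The function $W$ may be bounded on infinite subsets of $\Omega$, so we modify it before numbering the basis vectors.

\begin{lemma}\label{counting}
There is a function $U\geq W$ on $\Omega$ such that $U(\omega')\leq CU(\omega)$ whenever $\omega'\in\Omega(\gamma,\omega)$, and such that for each $L>0$ at most $e^{3L}$ elements have $U(\omega)\leq L$.
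\end{lemma}
\begin{proof}
List $G$ as $\gamma_1,\gamma_2,\ldots$ and $\Omega$ as $\omega_1,\omega_2,\ldots$. Let $C_i\geq i$ be a constant for which Lemma~\ref{entries}(a) holds with $\gamma=\gamma_i$. Consider chains
\[
\eta_0=\omega_n,\qquad\eta_q\in\Omega(\gamma_{i_q},\eta_{q-1})\quad(1\leq q\leq p),
\]
where $p\geq0$. Put $U_0=n+W(\omega_n)$ and $U_q=2C_{i_q}U_{q-1}$, and call $U_p$ the value of the chain. By induction $W(\eta_q)\leq U_q$.

If the value is at most $L$, then $n+i_1+\cdots+i_p\leq\sum U_q\leq2L$. So there are at most $4^L$ possible sequences $(n,i_1,\ldots,i_p)$. Given this sequence and $\eta_{q-1}$, there are at most $e^{U_q/2}$ choices of $\eta_q$. Thus at most $(4e)^L\leq e^{3L}$ chains have value at most $L$. We define $U(\omega)$ to be the least value of a chain ending at $\omega$.
\end{proof}

\subsection*{Proof of Theorem~\ref{main}}
Let $V$ be the direct sum of countably many copies of $\bigoplus_m\C\otimes V_m$. It has a basis $v_{\beta,k}$, where $\beta=(\omega,p)\in\Omega\times\N$ and $p$ indicates the copy. Put $U(\beta)=U(\omega)+\log p$. At most $e^{4L}$ pairs have $U(\beta)\leq L$, and at least $e^{L-U(\omega_1)}-1$ have $U(\beta)<L$. List the pairs as $\beta_1,\beta_2,\ldots$ so that $U(\beta_n)$ is nondecreasing. Then
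\[
\tfrac14\log n\leq U(\beta_n)\leq U(\omega_1)+\log n.
\]
Identify $V$ with $E$ by
\[
v_{\beta_n,k}=e_j,\qquad j=(2n-1)2^{k-1}.
\]
The ratio of $\log2j$ to $k+U(\beta_n)$ then lies between two positive constants.

Let $\tau:G\to\A^\times$ be the resulting representation. Its matrices are integral, and $\tau(g)=J$ by (\ref{blocks}). Suppose that $e_i=v_{\beta',k'}$ occurs in $\tau(\gamma)e_j$, where $e_j=v_{\beta,k}$. By Lemmas~\ref{entries} and~\ref{counting}, both $k'+U(\beta')$ and the logarithm of the absolute value of the coefficient are at most $C(k+U(\beta))$. So $i$ and the coefficient are bounded by $(2j)^C$. Hence $\tau(G)\subseteq\DR_0$.

Let $\gamma\neq1$. Only finitely many cones $c$ have $\angle_c(o,\gamma H)>\theta$, and the expressions (\ref{expression}) do not depend on $m$. So $\gamma H$ is reduced when $m$ is large. Then $1$ and $\gamma$ are distinct members of a $\Z$-basis of $A_m$. If $\gamma^{-1}$ acted trivially on $V_m$, the nonzero element $\gamma-1$ would be divisible by every power of $t$. This is impossible in a free $\Z[t]$-module. Thus $\tau$ is faithful.

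By Lemma~\ref{jordan}, the representation $\rho(\gamma)=Z^{-1}\tau(\gamma)Z$ satisfies (a)--(d).\qed

\subsection*{Proof of Theorem~\ref{classification}}
Let $g$ be generalized loxodromic, and choose $n\in\N$ such that $\langle g^n\rangle$ is normal in $H(g)$. Theorem~\ref{main}, applied to $g^n$, proves the first assertion. Applied to $g$, it shows that (iii) implies (ii). Clearly (ii) implies (i).

Let $\rho$ be as in (i), and let $h\in H(g)$. Then $hg^nh^{-1}=g^{\pm n}$. The operators $\rho(hgh^{-1})$ and $\rho(g^{\pm1})$ are locally unipotent and have the same $n$th power, so they are equal. As $\rho$ is faithful, (iii) follows.\qed

\section{Unipotent elements of $\SL(n,\Z)$}
\begin{lemma}\label{nilpotent}
Let a nilpotent group of operators on $E$ be generated by locally unipotent elements $a_1,\ldots,a_r$. Then each vector lies in a finite-dimensional submodule on which the group acts unipotently.
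\end{lemma}
\begin{proof}
The group is a product of finitely many of the subgroups $\langle a_i\rangle$, with repetitions. This follows by induction on the class, since an iterated commutator in the last nontrivial term of the lower central series is multiplicative in its first entry. So each vector generates a finite-dimensional submodule. The Zariski closure of the image of the group on that submodule is connected, nilpotent and generated by unipotent subgroups. It is therefore unipotent.
\end{proof}

\begin{theorem}\label{higherrank}
If $n\geq3$, then no representation $\rho:\SL(n,\Z)\to\A^\times$ sends a unipotent element to $D$.
\end{theorem}
\begin{proof}
Suppose otherwise. After conjugation, there is an element $u\neq1$ of the upper unitriangular group $\mathcal U$ such that $\rho(u)$ is locally unipotent and $\rho(u)-I$ is surjective. Write $u_{ij}(k)$ for the elementary matrices. The normal closure of $u$ in $\mathcal U$ is generated by finitely many conjugates of $u$. It meets the centre of $\mathcal U$ nontrivially, so it contains $u_{1n}(k)$ for some $k\in\N$. By Lemma~\ref{nilpotent} and conjugacy, every $\rho(u_{ij}(k))$ is locally unipotent.

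Put $x_{ij}=k^{-1}\log\rho(u_{ij}(k))$. Apply Lemma~\ref{nilpotent} to the Heisenberg groups generated by $u_{ij}(k)$ and $u_{jl}(k)$. The commutator relations for elementary matrices give
\[
[x_{ij},x_{jl}]=x_{il}\quad(i\neq l),\qquad[x_{ij},x_{pl}]=0\quad(j\neq p,\ i\neq l).
\]
For $n\geq3$ these imply Serre's relations, by the Jacobi identity. So $E$ is an $\mathfrak{sl}_n(\C)$-module in which the matrix unit $e_{ij}$ acts as $x_{ij}$.

The Lie algebra is spanned by the elements $e_{ij}$ and $\exp(\operatorname{ad}e_{ij})e_{ji}$, all of which act locally nilpotently. By the Poincar\'e--Birkhoff--Witt theorem, $E$ is locally finite. By Weyl's theorem, it is a direct sum of finite-dimensional submodules. Each summand is invariant under the $\rho(u_{ij}(k))$.

The $u_{ij}(k)$ with $i<j$ generate a subgroup of finite index in $\mathcal U$, which contains $u^l$ for some $l\in\N$. Hence $\rho(u)^l-I$ is nilpotent on each summand, and so it is not surjective. But it is the product of $\rho(u)-I$ and an invertible operator, a contradiction.
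\end{proof}

\section{Dirichlet series in the orbit of $\zeta(s)$}
\begin{theorem}\label{orbit}
In Theorem~\ref{main}, suppose that $H$ has infinite index in $G$. Let $f_1,\ldots,f_r\in\Ds$ be such that $1,f_1,\ldots,f_r$ are linearly independent modulo $(\zeta(s)-1)\Ds$. Then there is a representation satisfying (a), (b) and (d) for which the orbit of $\zeta(s)$ contains $f_1,\ldots,f_r$.
\end{theorem}

Let $\mathcal K\subset\Ds$ be the ring of convergent power series in $2^{-s}$. Each $\psi\in\Ds$ has a unique expansion $\sum_{n\text{ odd}}\psi^{(n)}n^{-s}$ with $\psi^{(n)}\in\mathcal K$. Call a tuple $(\psi_0,\ldots,\psi_r)$ \emph{free} if it is linearly independent modulo $2^{-s}\Ds$. Equivalently, the restrictions of the functionals $\psi_i$ to $\ker(J-I)$ are linearly independent.

\begin{lemma}\label{transitive}
The centralizer of $J$ in $\DR_0^\times$ is transitive on free tuples of a given length.
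\end{lemma}
\begin{proof}
Given a free tuple, choose odd $n_0,\ldots,n_r$ such that $M=(\psi_i^{(n_j)})$ is invertible over $\mathcal K$. The $\mathcal K$-linear map
\[
\psi\mapsto\psi+\sum_i\psi^{(n_i)}(\psi_i-n_i^{-s})
\]
sends $n_i^{-s}$ to $\psi_i$. Its inverse is
\[
\psi\mapsto\psi-\sum_{i,j}\psi^{(n_i)}(M^{-1})_{i,j}(\psi_j-n_j^{-s}).
\]
Both are built from multiplication operators and the maps $\psi\mapsto\psi^{(n_i)}$, so they lie in $\DR_0$. Permuting finitely many of the components $\psi^{(n)}$ also gives an element of the centralizer, and the lemma follows.
\end{proof}

\subsection*{Proof of Theorem~\ref{orbit}}
Choose $\gamma_0=1,\gamma_1,\ldots,\gamma_r$ in distinct left cosets of $H$, and take $m$ so large that these cosets are reduced. By (\ref{basis}), the $\gamma_i$ belong to a basis of $A_m$ as a right $\Z[g,g^{-1}]$-module. The anti-automorphism $\gamma\mapsto\gamma^{-1}$ of $RG$ preserves $\fA$. So the $\gamma_i^{-1}$ belong to a basis of $A_m$ as a left module. Hence the vectors $\gamma_i\cdot z^{-1}=z^{-1}\gamma_i^{-1}$ of $V_m$ are linearly independent.

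Let $v_0,\ldots,v_r\in E$ be copies of $z^{-1}$ in different copies of $V_m$. They are fixed by $J$, and the vectors $\tau(\gamma_i)v_j$ are linearly independent. So there is a Dirichlet polynomial $\psi$ whose value on $\tau(\gamma_i)v_j$ is $\delta_{i,j}$. The tuple $(\psi\tau(\gamma_i))_i$ is therefore free.

Put $f_0=1$. By Lemma~\ref{jordan} and the hypothesis, the tuple $(f_iZ^{-1})_i$ is also free. Lemma~\ref{transitive} gives $\Phi\in\DR_0^\times$, commuting with $J$, such that $\psi\tau(\gamma_i)\Phi=f_iZ^{-1}$ for all $i$. The representation $\rho(\gamma)=Z^{-1}\Phi^{-1}\tau(\gamma)\Phi Z$ satisfies (a), (b) and (d). Moreover $1\cdot\rho(\gamma_i)=f_i$ and $1\cdot\rho(g)=\zeta(s)$.\qed

\begin{remarks}
The hypothesis holds for $f_i=L(s,\chi_i)$, where the $\chi_i$ are distinct nontrivial primitive characters. Indeed, if $c_0+\sum c_if_i$ is a multiple of $\zeta(s)-1$, then $\sum c_i\chi_i(p)$ has the same value at every prime $p$. Dirichlet's theorem on primes in progressions and the independence of characters give $c_1=\cdots=c_r=0$, and then $c_0=0$.

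The hypothesis also holds for $f_i=p_i^{-s}$, with distinct odd primes $p_i$. So even for $G=\SL(2,\Z)$ and $g=T$, the orbit of $\zeta(s)$ can contain any finite number of algebraically independent series.
\end{remarks}

\end{document}
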